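\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,a4wide}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\EN}{\mathcal E_{N,q}}
\newcommand{\EH}{\mathcal E_q}
\newcommand{\nl}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\fh}{\mathfrak h}
\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Lip}{Lip}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

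\title[A many-body Faber--Krahn inequality]{A many-body Faber--Krahn inequality for the charge-qubit energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We treat the optimal design problem of Mazzoleni, Muratov, and Ruffini without the Hartree approximation: the ground state energy of $N$ bosons with Coulomb repulsion is minimized among open sets of given volume. We prove that the ball is the unique minimizer when the total charge $q$ lies below a threshold independent of $N$, and that the energy deficit per particle then controls the Faber--Krahn deficit of every set. For $q\geq90$ there is no minimizer, whatever the value of $N$. The Hartree approximation is accurate on all sets at once when $q\ll N^{4/3}$, while for $q\geq400N^{4/3}$ the infimum is exactly the energy of $N$ equal balls holding one particle each.
\end{abstract}

\maketitle

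\section{Introduction}\label{sec:intro}

For an integer $N\geq2$, a charge $q\geq0$, and an open set $\Om\subset\R^3$ of finite measure, consider the functional
\[
\EN(\Psi)\coloneqq\frac1N\int_{\Om^N}\Big(\sum_{i=1}^N|\nabla_i\Psi|^2+\frac q{N-1}\sum_{i<j}\frac{\Psi^2}{|x_i-x_j|}\Big)\dd x_1\cdots\dd x_N .
\]
Its lowest value
\[
\EN(\Om)\coloneqq\inf\big\{\EN(\Psi)\colon\Psi\in H^1_0(\Om^N)\text{ symmetric},\ \norm\Psi_2=1\big\}
\]
is the ground state energy per particle of $N$ charged bosons confined to $\Om$. The subject of this paper is the problem
\begin{equation}\label{eq:problem}
e_{N,q}\coloneqq\inf\big\{\EN(\Om)\colon\Om\text{ open},\ |\Om|=|B_1|\big\},
\end{equation}
where $B_1$ is the unit ball. Other volumes reduce to this one by scaling. Let $\lambda_1(\Om)$ be the first Dirichlet eigenvalue, and let
\[
\mathcal A_k(\Om)\coloneqq\inf\Big\{|\Om|^{-1}\Big|\Om\,\triangle\bigcup_{i=1}^kB^{(i)}\Big|\colon B^{(1)},\dots,B^{(k)}\text{ balls of volume }|\Om|/k\Big\},
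\]
so that $\mathcal A_1$ is the Fraenkel asymmetry. The main theorem solves \eqref{eq:problem} for small charge, uniformly in the number of particles.

\begin{theorem}\label{thm:ball}
There are $q_0,C,\kappa>0$, with $Cq_0\leq1/2$, such that for all $N\geq2$, all $0\leq q\leq q_0$, and all open sets $\Om$ with $|\Om|=|B_1|$,
\begin{equation}\label{eq:main}
\EN(\Om)-\EN(B_1)\geq(1-Cq)\big(\lambda_1(\Om)-\lambda_1(B_1)\big)\geq\kappa\,\mathcal A_1(\Om)^2.
\end{equation}
In particular, a set solves \eqref{eq:problem} if and only if it is a unit ball up to a set of capacity zero.
\end{theorem}

Mazzoleni, Muratov, and Ruffini \cite{MMR} asked which superconducting island of given volume minimizes the energy of the Cooper pairs that it contains. They described the pairs by a single orbital. This amounts to restricting $\EN$ to product states $u^{\otimes N}$, on which it equals the Hartree functional
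\[
\EH(u)\coloneqq\int|\nabla u|^2\dd x+q\nl(u^2,u^2),\qquad\nl(f,g)\coloneqq\frac12\iint\frac{f(x)g(y)}{|x-y|}\dd x\dd y.
\]
We write $\EH(\Om)$ and $e_q$ for the corresponding infima. It is shown in \cite{MMR} that optimal sets for $\EH$ exist and are nearly spherical when $q$ is small. Topaloglu \cite{T} then proved that they are balls and established sharp stability among nearly spherical sets. For large $q$, Mazzoleni, Moraschi, and Ruffini \cite{MMR26N} proved that no optimal set exists and that $e_q$ is of order $\sqrt q$.

All of these results concern the Hartree approximation, which neglects the correlations between the pairs and has no reason to be accurate when there are few of them. Theorem~\ref{thm:ball} concerns the Schr\"odinger operator itself. Rearrangement works against a repulsive interaction, and we know of no earlier Faber--Krahn inequality for particles with Coulomb repulsion, even for $N=2$. Since $q_0$ does not depend on $N$, the minimality theorem of \cite{T} for open sets is recovered in the limit $N\to\infty$, by \eqref{eq:hartree} below.

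Two further theorems describe \eqref{eq:problem} for large charge. The first extends the nonexistence theorem of \cite{MMR26N} to every particle number and supplies an explicit threshold.

\begin{theorem}\label{thm:none}
If $q\geq90$, then \eqref{eq:problem} has no solution, for any $N\geq2$. The infimum $e_q$ is not attained either.
\end{theorem}

The second locates the breakdown of the Hartree model at $q\sim N^{4/3}$ and computes the infimum beyond that scale.

\begin{theorem}\label{thm:large}
Let $N\geq2$ and let $\Om$ be open with $|\Om|=|B_1|$.
\begin{enumerate}
\item[(i)] For every $q\geq0$,
\begin{equation}\label{eq:hartree}
\big(1-\sqrt q\,N^{-2/3}\big)\,\EH(\Om)\leq\EN(\Om)\leq\EH(\Om).
\end{equation}
\item[(ii)] If $q\geq400N^{4/3}$, then $e_{N,q}=\pi^2N^{2/3}$. Moreover, with a universal $\kappa>0$,
\begin{equation}\label{eq:split}
\EN(\Om)\geq N^{2/3}\big(\pi^2+\kappa\,\mathcal A_N(\Om)^2\big).
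\end{equation}
\end{enumerate}
\end{theorem}

The value in (ii) is the limiting energy of $N$ equal balls, each containing one particle, as their mutual distances tend to infinity. The Hartree model misses this regime, since $e_q\to\infty$ as $q\to\infty$.

We do not determine what happens for $q_0<q<90$, and our $q_0$ is not explicit. For the liquid drop model, Chodosh and Gianocca \cite{CG} have shown that balls are optimal up to the volume at which minimizers cease to exist. The analogous statement remains open here, for $\EN$ as well as for $\EH$.

Three ideas enter the proof of Theorem~\ref{thm:ball}: (a) the exact ground state of the ball, divided by the Hartree state in one variable, is a Lipschitz function of that variable with values in the Hilbert space of the other particles, and its Lipschitz constant is $O(q/\sqrt N)$ (Proposition~\ref{prop:state}); (b) the kinetic energy of one particle in an arbitrary open set is bounded below by its linearization at such a function, up to an error that is linear in the Faber--Krahn deficit (Proposition~\ref{prop:comparison}); (c) when these one-particle bounds are added, the Schr\"odinger equation of the ball completes a square in the interaction (Section~\ref{sec:proof}). No trial state on $\Om^N$ is constructed, and no regularity of $\Om$ is used. Free boundary theory enters only through the one-particle stability theorem of Allen, Kriventsov, and Neumayer, recalled in \eqref{eq:AKN}.

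\begin{remark}[The mean-field limit]
Theorem~\ref{thm:ball} does not follow from the Hartree case, even for large $N$. A mean-field estimate such as \eqref{eq:hartree} leaves an error at least as large as the correlation energy $\EH(\Om)-\EN(\Om)$. For $q>0$ this quantity is strictly positive on the ball, because a product state is not an eigenfunction. Such an estimate can therefore show that good competitors are close to a ball, but it cannot exclude any set which is close enough. Our comparison is made with the correlated ground state, and all of its errors vanish with the deficit of $\Om$.
\end{remark}

Section~\ref{sec:ball} studies the ground state of the ball, and Section~\ref{sec:flux} contains the one-particle comparison. Theorems~\ref{thm:ball}, \ref{thm:none}, and \ref{thm:large} are proved in Sections~\ref{sec:proof}, \ref{sec:none}, and \ref{sec:large}, respectively.

\subsection*{Notation}
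Functions are real and are extended by zero unless stated otherwise. We abbreviate $B=B_1$ and let $\psi(x)=\sin(\pi|x|)/(\sqrt{2\pi}|x|)$ be its normalized first eigenfunction, with eigenvalue $\pi^2$. For functions with values in a Hilbert space $\cK$, the symbols $|\cdot|$ and $\cdot$ refer to $\cK$, while $\norm\cdot$ and $\ip\cdot\cdot$ refer to $L^2$. Positive constants $C,c$ may vary between lines, and never depend on $N$, $q$, or $\Om$.

The symmetry requirement on $\Psi$ can be dropped, because replacing $\Psi^2$ by its average over permutations does not increase the energy \cite[Theorem 7.8]{LL}. We will also use two elementary bounds. Dilating a state gives
\begin{equation}\label{eq:scaling}
t^{-2}\EN(\Om)\leq\EN(t\Om)\leq\EN(\Om)\qquad\text{for }t\geq1,
\end{equation}
and likewise for $\EH$. The inequality $\int f^2/|x-y|\dd y\leq\norm f\norm{\nabla f}$ gives $\nl(\psi^2,\psi^2)\leq\pi/2$.

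\subsection*{Note on related papers}
Expanding about the state of the ball, and continuing that state across the sphere, are taken from \cite{T}. In particular, identity \eqref{eq:Z-identity} is a variant of \cite[Lemma 2.2]{T}. Linear control of rotation invariant quantities by the deficit was found for the Dirichlet spectrum in \cite{BLNP}. The estimates in Lemma~\ref{lem:fluct} are of a kind that is standard in Bogoliubov theory \cite{GS,LNSS}. Theorem~\ref{thm:none} adapts the averaging over cutting planes of Frank, Killip, and Nam \cite{FKN}. Theorem~\ref{thm:large}(ii) uses localization relative to the nearest neighbor, an idea of Frank, Lieb, Seiringer, and Thomas \cite{FLST}. A lower bound of the same order with a non-sharp constant is \cite[Proposition 1]{HLS}, and a related strong-coupling limit for Lieb--Thirring inequalities is found in \cite{KN}.

\section{The ball state and its fluctuations}\label{sec:ball}

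Until the end of Section~\ref{sec:proof}, the charge is assumed to be smaller than a universal constant. By \cite[Lemma 2.1]{T}, the Hartree functional has a unique nonnegative normalized minimizer $u=u_q$ on $B$. It is radial and positive in $B$. With $V=V_q\coloneqq u^2*|x|^{-1}$, it is the first Dirichlet eigenfunction of $-\Delta+qV$, and its eigenvalue $\mu=\mu_q$ satisfies
\begin{equation}\label{eq:T}
\norm{u-\psi}_{C^2(\overline B)}+|\mu-\pi^2|\leq Cq,\qquad\norm V_{C^1(\R^3)}\leq C.
\end{equation}
Since $V$ is constant on $\partial B$ and $-\Delta V=4\pi u^2$, elliptic regularity shows that $u$ and $V$ are smooth on $\overline B$.

\begin{lemma}\label{lem:u}
In $B$ we have $c(1-|x|)\leq u\leq C(1-|x|)$ and
\[
\Lip(u/\psi)\leq Cq,\qquad D^2(-\log u)\geq c\,\mathrm{Id},\qquad u'(1)^2-|\nabla u|^2\leq Cu^2.
\]
\end{lemma}

\begin{proof}
Write $r=|x|$. The function $\psi/(1-r)$ is smooth and positive on $[0,1]$, and $(u-\psi)/(1-r)$ has $C^1$ norm at most $Cq$ by \eqref{eq:T}. This gives the first two assertions.

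The eigenvalues of $D^2(-\log u)$ are $((u')^2-uu'')/u^2$ and $-u'/(ru)$. The functions $(\psi')^2-\psi\psi''$ and $-\psi'/r$ are positive on $[0,1]$, because $\psi$ is a multiple of $\prod_k(1-r^2/k^2)$ and $\psi'(1)<0$. By \eqref{eq:T}, their analogues for $u$ are uniformly positive.

Finally, $\psi''(1)=-2\psi'(1)>0$. Hence $u'<0<u''$ on a fixed interval $[r_0,1]$, and $|u'|\geq|u'(1)|$ there. On $[0,r_0]$ we have $u\geq c$.
\end{proof}

Let $h\coloneqq-\Delta+qV-\mu$ on $B$, with Dirichlet conditions. Let $P$ be the orthogonal projection of $L^2(\R^3)$ onto $u$, and let $Q\coloneqq1-P$. The Krahn--Szeg\H o inequality \cite[Theorem 4.1.1]{H} states that $\lambda_2(\Om)\geq2^{2/3}\pi^2$ when $|\Om|=|B|$. We may assume $0\leq qV\leq1/2$, and then
\begin{equation}\label{eq:gap}
\text{the spectral gap of }-\Delta+qV\text{ on }\Om\text{ is at least }4\quad\text{if }|\Om|=|B|,\ \lambda_1(\Om)\leq\pi^2+1.
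\end{equation}
In particular, $h\geq4Q$ on $L^2(B)$.

We subtract the mean field from the Coulomb kernel and set
\[
w(x,y)\coloneqq\frac1{|x-y|}-V(x)-V(y)+\overline V,\qquad\overline V\coloneqq\int Vu^2\dd x.
\]
This kernel is symmetric, and for every $x\in\R^3$ and $f\in H^1(\R^3)$,
\begin{equation}\label{eq:w}
w\geq-C,\qquad\int w(x,y)u(y)^2\dd y=0,\qquad\norm{w(x,\cdot)f}\leq C\norm f_{H^1},
\end{equation}
the last bound being Hardy's inequality. A subscript indicates the variable in which an operator acts, and $w_{ij}\coloneqq w(x_i,x_j)$. For $n$ particles we put
\[
\cN_n\coloneqq\sum_{i=1}^nQ_i\quad\text{on }L^2(\R^{3n}),\qquad T_n\coloneqq\sum_{i=1}^nh_i\quad\text{on }L^2(B^n),
\]
so that $T_n\geq4\cN_n$ on $L^2(B^n)$.

\begin{lemma}\label{lem:fluct}
For $n\geq1$, $\Xi\in H^1(\R^{3n})$, $\chi\in H^1_0(B^n)$, and $x\in\R^3$,
\begin{gather}
\sum_{i<j}\ip\Xi{w_{ij}\Xi}\geq-Cn\,\ip\Xi{(\cN_n+1)\Xi},\label{eq:pair}\\
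\Big\|\sum_jw(x,x_j)\chi\Big\|^2\leq Cn\,\ip\chi{(T_n+1)\chi}.\label{eq:field}
\end{gather}
\end{lemma}

\begin{proof}
For $I\subset\{1,\dots,n\}$ let $\Xi_I\coloneqq\prod_{i\in I}Q_i\prod_{i\notin I}P_i\,\Xi$. These functions are orthogonal, their sum is $\Xi$, and $\cN_n\Xi_I=|I|\Xi_I$.

By \eqref{eq:w}, the operators $w_{ij}P_i$ and $w_{ij}P_j$ are uniformly bounded, and $P_iw_{ij}P_i=P_jw_{ij}P_j=0$. We insert $1=(P_i+Q_i)(P_j+Q_j)$ on both sides of $w_{ij}$ and use $w\geq-C$ for the term with four factors $Q$. This gives
\[
\ip\Xi{w_{ij}\Xi}\geq2\ip{Q_iQ_j\Xi}{w_{ij}P_iP_j\Xi}-C\big(\norm{Q_i\Xi}^2+\norm{Q_j\Xi}^2\big).
\]
The last terms sum to at most $Cn\ip\Xi{\cN_n\Xi}$. The first term is bounded in absolute value by
\[
C\sum_{I\not\ni i,j}\norm{\Xi_I}\norm{\Xi_{I\cup\{i,j\}}}\leq C\sum_{I\not\ni i,j}\Big(\frac{|I|+1}n\norm{\Xi_I}^2+\frac n{|I|+1}\norm{\Xi_{I\cup\{i,j\}}}^2\Big).
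\]
In the sum over $i<j$, a given set $J$ occurs at most $n^2/2$ times as $I$, and $|J|(|J|-1)/2$ times as $I\cup\{i,j\}$. The total is at most $Cn\sum_J(|J|+1)\norm{\Xi_J}^2$, and \eqref{eq:pair} follows.

For \eqref{eq:field} write $w_j=w(x,x_j)=w_jQ_j+Q_jw_jP_j$. By \eqref{eq:w} and $h\geq4Q$ we have $\norm{w_jQ_j\chi}^2\leq C\ip\chi{h_j\chi}$. Hence $\|\sum_jw_jQ_j\chi\|^2\leq Cn\ip\chi{T_n\chi}$. The $I$-component of $\sum_jQ_jw_jP_j\chi$ is $\sum_{j\in I}Q_jw_j\chi_{I\setminus\{j\}}$, whose squared norm is at most $C|I|\sum_{j\in I}\|\chi_{I\setminus\{j\}}\|^2$. Summation over $I$ gives at most $Cn\ip\chi{(\cN_n+1)\chi}$.
\end{proof}

Next we record two smoothing properties of the Markov semigroup $S_t\coloneqq u^{-1}e^{-th}u$.

\begin{lemma}\label{lem:semigroup}
For $t>0$ and for functions $g$ on $B$ with values in a separable Hilbert space,
\[
\norm{S_tg}_\infty\leq C(1+t^{-2})\norm{ug},\qquad\Lip(S_tg)\leq t^{-1/2}e^{-ct}\norm g_\infty.
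\]
\end{lemma}

\begin{proof}
Pairing with unit vectors reduces both claims to scalar functions. The $H^2$ and $W^{2,p}$ estimates on $B$ give $\norm{f/u}_\infty\leq C\norm f_{C^1}\leq C\norm{(1+h)^2f}$ for $f$ in the domain of $h^2$. The choice $f=e^{-th}(ug)$ proves the first bound.

The generator of $S_t$ is $L=\Delta+2\nabla\log u\cdot\nabla$. By Lemma~\ref{lem:u}, for some universal $K>0$,
\[
\tfrac12L|\nabla f|^2-\nabla f\cdot\nabla Lf=|D^2f|^2-2D^2\log u\,(\nabla f,\nabla f)\geq K|\nabla f|^2.
\]
Every $f\in C^\infty(\overline B)$ belongs to the domain of $L$, since $uf\in H^2\cap H^1_0(B)$, and $S_t$ maps into $C^\infty(\overline B)$. The Bakry--\'Emery argument therefore applies with no boundary terms. It yields the reverse local Poincar\'e inequality \cite[Theorem 4.7.2]{BGL}
\[
|\nabla S_tg|^2\leq\frac K{e^{2Kt}-1}S_t(g^2)\leq\frac{e^{-Kt}}{2t}\norm g_\infty^2.
\]
As $B$ is convex, this proves the second bound.
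\end{proof}

Define the multiplication operator $\mathbb W\coloneqq\frac q{N-1}\sum_{i<j}w_{ij}$ on $\R^{3N}$. Then
\begin{equation}\label{eq:rewrite}
\frac q{N-1}\sum_{i<j}\frac1{|x_i-x_j|}=q\sum_iV(x_i)+\mathbb W-\frac{qN}2\overline V.
\end{equation}
By Hardy's inequality, $T_N+\mathbb W$ is self-adjoint on the domain of $T_N$. Let $E$ be its lowest eigenvalue and $\Phi$ its positive normalized ground state, so that
\begin{equation}\label{eq:Phi}
T_N\Phi=(E-\mathbb W)\Phi,\qquad N\EN(B)=E+N\mu-\frac{qN}2\overline V.
\end{equation}
The ground state is unique. Hence $\Phi$ is invariant under permutations and under simultaneous rotations of the particles. Also $h_i\Phi\in L^2$ for every $i$, because the $h_i$ are nonnegative and commute.

\begin{proposition}\label{prop:state}
We have $E\leq0$ and $\ip{u^{\otimes N}}\Phi\geq1/2$. The function
\[
F\colon B\to L^2(B^{N-1}),\qquad F(x)\coloneqq\Phi(x,\cdot)/u(x),
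\]
has radial modulus $|F|$ and satisfies
\[
\norm F_\infty\leq C,\qquad\Lip F\leq Cq/\sqrt N.
\]
\end{proposition}

\begin{proof}
The trial state $u^{\otimes N}$ gives $E\leq0$. By \eqref{eq:pair} we have $T_N+\mathbb W\geq2\cN_N-Cq$, so $\ip\Phi{\cN_N\Phi}\leq Cq$. Since $\cN_N\geq1$ on the orthogonal complement of $u^{\otimes N}$, the overlap bound follows. The modulus $|F|$ is radial by the rotation invariance of $\Phi$.

\smallskip\noindent\emph{Step 1: an equation in one variable.} Write $x=x_1$, and define on $L^2(B^{N-1})$
\[
A\coloneqq T_{N-1}+\frac q{N-1}\sum_{2\leq i<j}w_{ij}-E+1,\qquad W(x)\coloneqq\frac q{N-1}\sum_{j\geq2}w(x,x_j).
\]
Lemma~\ref{lem:fluct} and $E\leq0$ give
\begin{equation}\label{eq:A}
A\geq\tfrac12(T_{N-1}+1),\qquad A\geq1-Cq,\qquad|W(x)\chi|\leq\frac{Cq}{\sqrt N}|A^{1/2}\chi|.
\end{equation}
The Schr\"odinger equation reads $(h+A)\Phi=(1-W)\Phi$, where $h$ and $A$ act in different variables.

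\smallskip\noindent\emph{Step 2: a uniform bound.} Let $m(x)\coloneqq|A^{1/2}F(x)|$. Then $|F|+|WF|\leq Cm$ by \eqref{eq:A}. Thus $\norm{um}^2=\ip\Phi{A\Phi}\leq\ip\Phi{(1-W)\Phi}\leq C\norm{um}$, and so $\norm{um}\leq C$. We have
\[
F=\int_0^\infty S_te^{-tA}(1-W)F\dd t,\qquad\|A^{1/2}e^{-tA}\|\leq Ct^{-1/2}e^{-t/4}.
\]
Since $S_t$ has a nonnegative kernel, it follows that $m\leq C\int_0^\infty t^{-1/2}e^{-t/4}S_tm\dd t$ almost everywhere. The sixfold convolution of $t^{-1/2}e^{-t/4}$ is a multiple of $t^2e^{-t/4}$. Iterating and applying Lemma~\ref{lem:semigroup}, we find
\[
m\leq C\int_0^\infty t^2e^{-t/4}S_tm\dd t\leq C\norm{um}\leq C.
\]
Consequently $\norm F_\infty\leq C$ and $\norm{WF}_\infty\leq Cq/\sqrt N$.

\smallskip\noindent\emph{Step 3: the Lipschitz bound.} For $\tau>0$, Duhamel's formula gives
\[
F=S_\tau e^{-\tau(A-1)}F-\int_0^\tau S_te^{-t(A-1)}WF\dd t.
\]
By \eqref{eq:A} and Lemma~\ref{lem:semigroup},
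\[
\Lip F\leq C\tau^{-1/2}e^{-(c-Cq)\tau}+\frac{Cq}{\sqrt N}\int_0^\tau t^{-1/2}e^{-(c-Cq)t}\dd t.
\]
For small $q$ we conclude by letting $\tau\to\infty$.
\end{proof}

\section{The boundary flux and a vector-valued comparison}\label{sec:flux}

In this section $\Om$ is a bounded open set with $|\Om|=|B|$ and
\[
\delta\coloneqq\lambda_1(\Om)-\pi^2\leq1.
\]
Let $\nu_q$ be the lowest Dirichlet eigenvalue on $\Om$ of $-\Delta+qV$, where $V$ is still the potential generated by the ball. Let $v=v_q$ be the corresponding nonnegative normalized eigenfunction. Comparison with the free heat kernel gives $\norm v_\infty\leq C$. We set
\[
\theta\coloneqq v-u,\qquad\e=\e_q\coloneqq|\nu_q-\mu_q|+\norm\theta^2.
\]
Our first lemma upgrades this $L^2$ distance to gradient estimates. We continue $\nabla u$ across the sphere as a divergence-free field, setting $Z\coloneqq\nabla u$ in $B$ and $Z\coloneqq u'(1)x/|x|^3$ outside $B$.

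\begin{lemma}\label{lem:flux}
We have
\begin{equation}\label{eq:grad}
\int_\Om|\nabla v-Z|^2\dd x\leq C\e.
\end{equation}
Moreover, every radial Lipschitz function $f\colon\overline B\to\R$ satisfies
\begin{equation}\label{eq:wronskian}
\Big|\int_B\nabla f\cdot(u\nabla v-v\nabla u)\dd x\Big|\leq C\e\Lip f.
\end{equation}
\end{lemma}

\begin{proof}
In the sense of distributions, $-\operatorname{div}Z=(\mu-qV)u$ on $\R^3$. We expand the square and use the equations for $u$ and $v$, together with $|\Om|=|B|$, to obtain
\begin{equation}\label{eq:Z-identity}
\int_\Om|\nabla v-Z|^2\dd x=\nu_q-\mu+\int(\mu-qV)\theta^2\dd x+\int(\mathbf 1_\Om-\mathbf 1_B)\big(|Z|^2-u'(1)^2\big)\dd x.
\end{equation}
The last integrand is nonpositive on $\Om\setminus B$. On $B\setminus\Om$ it is at most $Cu^2=C\theta^2$, by Lemma~\ref{lem:u}. This proves \eqref{eq:grad}.

The flux of $v$ through $\partial\Om$ is the functional
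\[
\sigma(\zeta)\coloneqq\int\big((\nu_q-qV)v\zeta-\nabla v\cdot\nabla\zeta\big)\dd x,\qquad\zeta\in H^1(\R^3).
\]
It vanishes on $H^1_0(\Om)$. It is nonnegative on nonnegative Lipschitz functions of compact support, as one sees by testing the equation for $v$ with $\zeta\min\{1,kv\}$ and letting $k\to\infty$. Since $\theta^2-u^2=v(v-2u)\in H^1_0(\Om)$,
\[
\sigma(u^2)=\sigma(\theta^2)\leq C\e-2\int_\Om\theta\,\nabla v\cdot\nabla\theta\dd x.
\]
On $\Om\setminus B$ we have $\theta\,\nabla v\cdot\nabla\theta=v|\nabla v|^2\geq0$. On $\Om\cap B$ we have $\nabla\theta=\nabla v-Z$, and $|\theta\,\nabla v\cdot\nabla\theta|\leq C|\theta||\nabla\theta|+C|\nabla\theta|^2$. Hence \eqref{eq:grad} yields $\sigma(u^2)\leq C\e$.

To prove \eqref{eq:wronskian}, subtract a constant so that $f=0$ on $\partial B$, and let $\zeta\coloneqq uf$. Then $|\zeta|\leq C(\Lip f)u^2$, and the positivity of $\sigma$ gives $|\sigma(\zeta)|\leq C\e\Lip f$. Testing the equation for $u$ with $vf\in H^1_0(B)$, we find
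\[
\int_B\nabla f\cdot(u\nabla v-v\nabla u)\dd x=(\nu_q-\mu)\int v\zeta\dd x-\sigma(\zeta),
\]
and the claim follows.
\end{proof}

Let $\cK$ be a separable real Hilbert space. On $H^1_0(\Om;\cK)$ consider the nonnegative quadratic form
\[
\fh(\Psi)\coloneqq\int\big(|\nabla\Psi|^2+(qV-\nu_q)|\Psi|^2\big)\dd x.
\]
The next proposition is the central estimate of the paper. In its application, $\cK$ is the state space of the other $N-1$ particles.

\begin{proposition}\label{prop:comparison}
Let $F\colon\overline B\to\cK$ have radial modulus, and suppose that $\norm F_\infty\leq M$ and $\ell\coloneqq\Lip F\leq M$. Assume that $\phi\coloneqq uF$ satisfies $s\coloneqq h\phi\in L^2(B;\cK)$. Let $\Psi\in H^1_0(\Om;\cK)$ be normalized and put $\Xi\coloneqq\Psi-\phi$. Then, for every $0\leq\eta\leq1$,
\begin{equation}\label{eq:comparison}
\fh(\Psi)\geq2\ip s\Psi-\ip s\phi+\eta\norm{Q\Xi}^2-C_M\Big((\ell+\eta)\e+\ell\sqrt\e\,\norm\Xi\Big),
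\end{equation}
where $C_M$ depends only on $M$.
\end{proposition}

\begin{proof}
Constants in this proof may depend on $M$. We extend $F$ by $F(x)\coloneqq F(x/|x|)$ for $|x|>1$. This preserves its Lipschitz constant and makes $Z\cdot\nabla F=0$ outside $B$. Set
\[
Y\coloneqq\Psi-vF=\Xi-\theta F\in H^1_0(\Om;\cK).
\]

\smallskip\noindent\emph{Step 1: two ground state identities.} Let $\fh(\cdot,\cdot)$ denote the bilinear form of $\fh$. For $G\in H^1_0(\Om;\cK)$, testing the equation for $v$ with $F\cdot G$ gives
\begin{equation}\label{eq:gs1}
\fh(vF,G)=\int\nabla F\cdot(v\nabla G-G\nabla v)\dd x.
\end{equation}
In the same way, for $G\in H^1_0(B;\cK)$,
\begin{equation}\label{eq:gs2}
\ip sG=\int_B\nabla F\cdot(u\nabla G-G\nabla u)\dd x.
\end{equation}
This identity holds for all $G\in H^1(B;\cK)$. Indeed, apply it to $\chi_kG$ with $\chi_k\coloneqq\min\{1,ku\}$, and note that $u|\nabla\chi_k|$ is bounded and vanishes where $u>1/k$. In particular,
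\[
\fh(vF)=\int v^2|\nabla F|^2\dd x,\qquad\ip s\phi=\int_Bu^2|\nabla F|^2\dd x.
\]

\smallskip\noindent\emph{Step 2: the mixed term.} Take $G=Y$ in both identities and subtract. Since $Y$ vanishes outside $\Om$ and $Z\cdot\nabla F=0$ outside $B$, estimate \eqref{eq:grad} gives
\[
\big|\fh(vF,Y)-\ip sY\big|=\Big|\int_\Om\nabla F\cdot\big(\theta\nabla Y-Y(\nabla v-Z)\big)\dd x\Big|\leq C\ell\sqrt\e\,\norm Y_{H^1}.
\]
Next take $G=vF$ in \eqref{eq:gs2}. The function $|F|^2$ is radial with Lipschitz constant at most $2M\ell$, so \eqref{eq:wronskian} gives
\[
\ip s{vF}=\int_Buv|\nabla F|^2\dd x+\frac12\int_B\nabla|F|^2\cdot(u\nabla v-v\nabla u)\dd x\leq\int_Buv|\nabla F|^2\dd x+C\ell\e.
\]
We insert these bounds in $\fh(\Psi)=\fh(vF)+2\fh(vF,Y)+\fh(Y)$ and use $v^2-2uv\geq-u^2$. The result is
\begin{equation}\label{eq:almost}
\fh(\Psi)\geq2\ip s\Psi-\ip s\phi+\fh(Y)-C\ell\e-C\ell\sqrt\e\,\norm Y_{H^1}.
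\end{equation}

\smallskip\noindent\emph{Step 3: coercivity.} We have $\norm Y_{H^1}\leq\fh(Y)^{1/2}+C\norm Y$ and $\norm Y\leq\norm\Xi+M\sqrt\e$. Therefore
\[
C\ell\sqrt\e\,\norm Y_{H^1}\leq\tfrac12\fh(Y)+C\ell\e+C\ell\sqrt\e\,\norm\Xi.
\]
Let $Q_v$ be the projection onto the orthogonal complement of $v$. Since $\norm{Q-Q_v}\leq2\sqrt\e$ and $\norm\Xi\leq1+M$, we have $\norm{Q\Xi-Q_vY}\leq C\sqrt\e$. By \eqref{eq:gap},
\[
\tfrac12\fh(Y)\geq2\eta\norm{Q_vY}^2\geq\eta\norm{Q\Xi}^2-C\eta\e.
\]
Together with \eqref{eq:almost}, the last two displays prove \eqref{eq:comparison}.
\end{proof}

It remains to bound $\e_q$. Allen, Kriventsov, and Neumayer \cite[Theorem 1.1]{AKN} proved that every bounded open set with $|\Om|=|B|$, with nonnegative normalized first eigenfunction $\psi_\Om$, satisfies
\begin{equation}\label{eq:AKN}
\lambda_1(\Om)-\pi^2\geq c\inf_{y\in\R^3}\Big(|\Om\triangle(B+y)|^2+\norm{\psi_\Om-\psi(\cdot-y)}^2\Big).
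\end{equation}
We translate $\Om$ so that this infimum is attained at $y=0$. Then $\e_0\leq C\delta$. The scalar case of Proposition~\ref{prop:comparison} carries this information over to positive charge.

\begin{corollary}\label{cor:onebody}
With this position of $\Om$,
\[
\nu_q-\mu_q\geq(1-Cq)\delta,\qquad\e_q\leq C(\nu_q-\mu_q).
\]
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:comparison} at charge zero, with $\cK=\R$, $\Psi=v_q$, and $F=a\,u_q/\psi$, where $a\coloneqq\ip{v_q}\psi/\ip{u_q}\psi\in[0,2]$. Then $\Xi=v_q-au_q$ is orthogonal to $\psi$, and $\ell\leq Cq$ by Lemma~\ref{lem:u}. With $U\coloneqq qV_q+\pi^2-\mu_q$ we have $\norm U_\infty\leq Cq$ and $s=-aUu_q$. The left-hand side of \eqref{eq:comparison} equals $\nu_q-\mu_q-\delta-\int Uv_q^2$. Therefore
\begin{align*}
\nu_q-\mu_q-\delta&\geq\int U\Xi^2\dd x+\eta\norm\Xi^2-C(q+\eta)\delta-Cq\sqrt\delta\,\norm\Xi\\
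&\geq(\eta-C_1q)\norm\Xi^2-C(q+\eta)\delta
\end{align*}
for a universal $C_1$. The choice $\eta=C_1q$ proves the first assertion. The choice $\eta=1$ then gives $\norm\Xi^2\leq C(\nu_q-\mu_q)$. As $u_q$ and $v_q$ are normalized, $|1-a|\leq\norm\Xi$. Hence $\norm{v_q-u_q}\leq2\norm\Xi$, which proves the second assertion.
\end{proof}

\section{Minimality and stability of the ball}\label{sec:proof}

We now apply Proposition~\ref{prop:comparison} in each of the $N$ variables.

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
\emph{Step 1: reductions.} It suffices to prove the first inequality in \eqref{eq:main} for bounded sets. Indeed, for general $\Om$ let $\Om_R\coloneqq\Om\cap B_R$, and choose $t_R\geq1$ with $|t_R\Om_R|=|B|$. As $R\to\infty$ we have $t_R\to1$ and $\EN(\Om_R)\to\EN(\Om)$. Moreover $\EN(\Om_R)\geq\EN(t_R\Om_R)$ by \eqref{eq:scaling}, and $\lambda_1(t_R\Om_R)\geq t_R^{-2}\lambda_1(\Om)$.

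If $\delta=\lambda_1(\Om)-\pi^2\geq1$, we drop the interaction on $\Om$ and use the trial state $\psi^{\otimes N}$ on $B$. This gives
\[
\EN(\Om)-\EN(B)\geq\delta-\tfrac\pi2q\geq(1-2q)\delta.
\]
We may thus assume that $\Om$ is as in Corollary~\ref{cor:onebody}.

\smallskip\noindent\emph{Step 2: summing the one-particle bounds.} Let $\Psi\in H^1_0(\Om^N)$ be normalized, and let $\fh_i$ be the form $\fh$ in the variable $x_i$, with $\cK=L^2(\R^{3(N-1)})$. By \eqref{eq:rewrite} and \eqref{eq:Phi},
\begin{equation}\label{eq:exact}
N\big(\EN(\Psi)-\EN(B)\big)=N(\nu_q-\mu_q)+\sum_i\fh_i(\Psi)+\ip\Psi{(\mathbb W-E)\Psi}.
\end{equation}
Set
\[
a\coloneqq\frac{\ip{u^{\otimes N}}\Psi}{\ip{u^{\otimes N}}\Phi},\qquad\Xi\coloneqq\Psi-a\Phi.
\]
Then $|a|\leq2$, and $\Xi\in H^1(\R^{3N})$ is orthogonal to $u^{\otimes N}$. By Proposition~\ref{prop:state} and the symmetry of $\Phi$, Proposition~\ref{prop:comparison} applies to $\phi=a\Phi$ in every variable, with a universal $M$ and with $\ell\leq Cq/\sqrt N$. The functions $s=ah_i\Phi$ add up to $a(E-\mathbb W)\Phi$. Hence
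\begin{align*}
\sum_i\fh_i(\Psi)\geq{}&2a\ip{(E-\mathbb W)\Phi}\Psi-a^2\ip{(E-\mathbb W)\Phi}\Phi+\eta\ip\Xi{\cN_N\Xi}\\
&-CN(q+\eta)\e_q-Cq\sqrt{N\e_q}\,\norm\Xi.
\end{align*}

\smallskip\noindent\emph{Step 3: completing the square.} The first two terms on the right combine with the last term of \eqref{eq:exact} to give $\ip\Xi{(\mathbb W-E)\Xi}$. Since $\Xi\perp u^{\otimes N}$, we have $\norm\Xi^2\leq\ip\Xi{\cN_N\Xi}$. Thus \eqref{eq:pair} and $E\leq0$ imply
\[
\ip\Xi{(\mathbb W-E)\Xi}\geq-C_2q\ip\Xi{\cN_N\Xi}
\]
for a universal $C_2$. We take $\eta=(C_2+1)q$ and obtain
\[
\sum_i\fh_i(\Psi)+\ip\Psi{(\mathbb W-E)\Psi}\geq q\norm\Xi^2-Cq\sqrt{N\e_q}\,\norm\Xi-CNq\e_q\geq-CNq\e_q.
\]
By \eqref{eq:exact} and Corollary~\ref{cor:onebody},
\[
\EN(\Psi)-\EN(B)\geq\nu_q-\mu_q-Cq\e_q\geq(1-Cq)\delta.
\]
Taking the infimum over $\Psi$ proves the first inequality in \eqref{eq:main}. After decreasing $q_0$, the second follows from the quantitative Faber--Krahn inequality $\lambda_1(\Om)-\pi^2\geq c\mathcal A_1(\Om)^2$ of \cite{BDV}.

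\smallskip\noindent\emph{Step 4: the equality case.} By \eqref{eq:main}, $B$ is a minimizer and every minimizer has $\lambda_1(\Om)=\pi^2$. By the equality case of the Faber--Krahn inequality, a minimizer is therefore a unit ball up to capacity zero. Conversely, such a set has the same space $H^1_0$ as the ball. Linear combinations of products of functions in $H^1_0(\Om)$ are dense in $H^1_0(\Om^N)$, so it also has the same energy.
\end{proof}

\section{Nonexistence for large charge}\label{sec:none}

We cut an optimal set along a slab, keep a copy of the slab in each of the two pieces, and move the pieces apart. The extra volume is removed by scaling.

\begin{proof}[Proof of Theorem~\ref{thm:none}]
Suppose that $\Om$ solves \eqref{eq:problem}, and write $e=e_{N,q}$. Since $\Om$ has finite measure, it carries a symmetric ground state $\Psi$. Let $\rho_1$ and $\rho_2$ be the one- and two-particle marginals of the probability density $\Psi^2$.

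Fix $d>0$. For a unit vector $\omega$ and $t\in\R$, define the slab $S\coloneqq\{t<x\cdot\omega<t+d\}$ and the functions
\[
\chi_1\coloneqq\cos\vartheta,\qquad\chi_2\coloneqq\sin\vartheta,\qquad\vartheta(x)\coloneqq\frac\pi2\min\Big\{1,\frac{(x\cdot\omega-t)_+}d\Big\}.
\]
For $R>d$, the map $Jf\coloneqq\chi_1f+(\chi_2f)(\cdot-R\omega)$ is an isometry in $L^2$. It sends $H^1_0(\Om)$ into $H^1_0(\Om')$, where
\[
\Om'\coloneqq\big(\Om\cap\{x\cdot\omega<t+d\}\big)\cup\big(R\omega+\Om\cap\{x\cdot\omega>t\}\big),\qquad|\Om'|=|B|+|\Om\cap S|.
\]
Furthermore $\norm{\nabla Jf}^2=\norm{\nabla f}^2+\frac{\pi^2}{4d^2}\int_Sf^2$, and the two pieces of $\Om'$ are at distance at least $R-d$. Thus, as $R\to\infty$,
\[
\EN(J^{\otimes N}\Psi)\to e+\frac{\pi^2}{4d^2}\int_S\rho_1\dd x-\frac q2\iint\frac{\chi_1^2(x)\chi_2^2(y)+\chi_2^2(x)\chi_1^2(y)}{|x-y|}\rho_2(x,y)\dd x\dd y.
\]
On the other hand, \eqref{eq:scaling} gives
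\[
\EN(\Om')\geq\Big(1+\frac{|\Om\cap S|}{|B|}\Big)^{-2/3}e\geq\Big(1-\frac23\frac{|\Om\cap S|}{|B|}\Big)e.
\]
The numerator in the double integral is at least $|\chi_2^2(x)-\chi_2^2(y)|$, whose integral over $t\in\R$ is $|(x-y)\cdot\omega|$. The average of this over $\omega$ is $|x-y|/2$. We compare the last two displays, integrate in $t$, and average in $\omega$, to find
\[
\frac q4\leq\frac{\pi^2}{4d}+\frac23de.
\]
Optimizing in $d$ yields
\begin{equation}\label{eq:slice}
q^2\leq\tfrac{32}3\pi^2e\leq106\,e.
\end{equation}
Suppose instead that $\Om$ attains $e_q$, with optimal state $f$. The same computation with $N=2$ and $\Psi=f\otimes f$ gives \eqref{eq:slice} for $e=e_q$, because $J^{\otimes2}$ preserves product states.

To bound $e$, take $k$ distant balls of radius $k^{-1/3}$, and a Hartree state made of $k$ rescaled copies of $\psi$ with mass $1/k$ each. This shows that
\begin{equation}\label{eq:kballs}
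e_{N,q}\leq e_q\leq\pi^2k^{2/3}+\tfrac\pi2qk^{-2/3}.
\end{equation}
For $k=6$ the right-hand side is at most $33+0.48q$. Then \eqref{eq:slice} gives $q^2\leq3498+50.88q$, which is false for $q\geq90$.
\end{proof}

\section{The Hartree regime and complete splitting}\label{sec:large}

In both parts of Theorem~\ref{thm:large} it is enough, by density, to bound $\EN(\Psi)$ from below for normalized $\Psi\in C_c^\infty(\Om^N)$.

\begin{proof}[Proof of Theorem~\ref{thm:large}(i)]
The upper bound follows by using product states. For the lower bound, let $\rho=Nf^2$ be the one-particle density of $\Psi$, with $f\geq0$. Then $f\in H^1_0(\Om)$ is normalized. The Hoffmann-Ostenhof inequality \cite{HO} and the Lieb--Oxford inequality \cite{LO} state that
\[
\sum_i\norm{\nabla_i\Psi}^2\geq\norm{\nabla\sqrt\rho}^2,\qquad\sum_{i<j}\int\frac{\Psi^2}{|x_i-x_j|}\geq\nl(\rho,\rho)-1.68\int\rho^{4/3}.
\]
As $N/(N-1)\in[1,2]$, they imply
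\[
\EN(\Psi)\geq\EH(f)-3.36\,qN^{-2/3}\int f^{8/3}\dd x.
\]
Following Lions \cite{Lions}, we write
\[
4\pi\int f^3\dd x=\int\nabla f\cdot\nabla(f^2*|x|^{-1})\dd x\leq\norm{\nabla f}\big(8\pi\nl(f^2,f^2)\big)^{1/2},
\]
and deduce
\begin{equation}\label{eq:lions}
\EH(f)\geq2\sqrt q\,\norm{\nabla f}\nl(f^2,f^2)^{1/2}\geq\sqrt{8\pi q}\int f^3\dd x.
\end{equation}
H\"older's inequality gives $\int f^3\geq|B|^{-1/2}$ and
\[
\int f^{8/3}\dd x\leq|B|^{1/9}\Big(\int f^3\dd x\Big)^{8/9}\leq|B|^{1/6}\int f^3\dd x.
\]
Since $3.36\,|B|^{1/6}<\sqrt{8\pi}$, we obtain $\EN(\Psi)\geq(1-\sqrt q\,N^{-2/3})\EH(f)$. This proves \eqref{eq:hartree} when the prefactor is nonnegative, and otherwise there is nothing to prove.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}(ii)]
Placing one particle in each of $N$ distant balls of radius $N^{-1/3}$ shows that $e_{N,q}\leq\pi^2N^{2/3}$, for every $q$. It remains to prove \eqref{eq:split}.

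We dilate by $N^{1/3}$, so that from now on $|\Om|=N|B|$. The coupling constant becomes $q/((N-1)N^{1/3})\geq400$. For $\bx=(x_1,\dots,x_N)$ let $t_i(\bx)\coloneqq\min_{j\neq i}|x_i-x_j|$. Since $\sum_{i<j}|x_i-x_j|^{-1}\geq\frac12\sum_it_i^{-1}$, it suffices to show that
\begin{equation}\label{eq:goal}
\int\Big(|\nabla\Psi|^2+200\sum_i\frac{\Psi^2}{t_i}\Big)\dd\bx\geq N\big(\pi^2+\kappa\,\mathcal A_N(\Om)^2\big).
\end{equation}

\smallskip\noindent\emph{Step 1: localization.} Put $\ell_i(\bx)\coloneqq\frac14\max\{t_i(\bx),2\}$. For $\bz\in\R^{3N}$ define the Lipschitz function
\[
\chi_\bz(\bx)\coloneqq\prod_if_i,\qquad f_i\coloneqq\ell_i(\bx)^{-3/2}\,\psi\Big(\frac{x_i-z_i}{\ell_i(\bx)}\Big).
\]
We have $\int f_i^2\dd z_i=1$, and hence $\int f_i\nabla_\bx f_i\dd z_i=0$. It follows that $\int\chi_\bz^2\dd\bz=1$ and
\[
\int|\nabla_\bx\chi_\bz|^2\dd\bz=\sum_i\int|\nabla_\bx f_i|^2\dd z_i=\sum_i\ell_i^{-2}\Big(\pi^2+|\nabla\ell_i|^2\int\big(\tfrac32\psi+y\cdot\nabla\psi\big)^2\dd y\Big),
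\]
where the mixed terms vanish by parity. The last integral equals $\int(y\cdot\nabla\psi)^2-\frac94\leq\pi^2$, and $|\nabla\ell_i|^2\leq1/8$ almost everywhere. The whole expression is therefore at most $18\pi^2\sum_i\max\{t_i,2\}^{-2}\leq9\pi^2\sum_it_i^{-1}$. The IMS formula gives
\begin{equation}\label{eq:IMS}
\norm{\nabla\Psi}^2\geq\int\norm{\nabla(\chi_\bz\Psi)}^2\dd\bz-9\pi^2\sum_i\int\frac{\Psi^2}{t_i}\dd\bx.
\end{equation}

\smallskip\noindent\emph{Step 2: isolated particles occupy disjoint sets.} Fix $\bz$ with $\chi_\bz\Psi\not\equiv0$, and let $I\coloneqq\{i\colon t_i(\bz)\geq3\}$. If $\chi_\bz(\bx)\neq0$, then $|x_i-z_i|<\ell_i(\bx)$ for all $i$. Hence, for $j\neq i$,
\[
\big||z_i-z_j|-|x_i-x_j|\big|<\tfrac12\max\{|x_i-x_j|,2\}.
\]
Thus $|x_i-x_j|<2$ implies $|z_i-z_j|<3$, while $|x_i-x_j|\geq2$ implies $|x_i-x_j|<2|z_i-z_j|$. For $i\notin I$ we conclude that $t_i(\bx)<6$, so that
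\begin{equation}\label{eq:crowded}
N-|I|\leq6\sum_it_i(\bx)^{-1}\qquad\text{whenever }\chi_\bz(\bx)\neq0.
\end{equation}
For $i\in I$ we conclude that $2\leq t_i(\bx)\leq2t_i(\bz)$, so that $|x_i-z_i|<t_i(\bz)/2$. In the variable $x_i$, the function $\chi_\bz\Psi$ therefore belongs to $H^1_0(D_i)$, where
\[
D_i\coloneqq\Om\cap\{x\colon|x-z_i|<t_i(\bz)/2\},\qquad i\in I.
\]
These sets are pairwise disjoint.

\smallskip\noindent\emph{Step 3: the Faber--Krahn inequality on each piece.} For a nonempty bounded open set $D$ with $|D|=\tau|B|$, let
\[
\gamma(D)\coloneqq\lambda_1(D)+\tfrac23\pi^2\tau-\tfrac53\pi^2=\big(\lambda_1(D)-\pi^2\tau^{-2/3}\big)+\pi^2\big(\tau^{-2/3}+\tfrac23\tau-\tfrac53\big).
\]
Both brackets are nonnegative. Since $|\Om|=N|B|$ and $2\pi^2/(3|B|)\geq1$,
\[
\sum_{i\in I}\lambda_1(D_i)\geq\pi^2N-\big(\tfrac53\pi^2+1\big)(N-|I|)+G(\bz),
\]
where
\[
G(\bz)\coloneqq N-|I|+\Big|\Om\setminus\bigcup_{i\in I}D_i\Big|+\sum_{i\in I}\gamma(D_i)\geq0.
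\]
We multiply by $\norm{\chi_\bz\Psi}^2$, integrate in $\bz$, and use \eqref{eq:IMS} and \eqref{eq:crowded}. This gives
\begin{equation}\label{eq:G}
\int\Big(|\nabla\Psi|^2+(19\pi^2+6)\sum_i\frac{\Psi^2}{t_i}\Big)\dd\bx\geq\pi^2N+\int G(\bz)\norm{\chi_\bz\Psi}^2\dd\bz.
\end{equation}
Note that $19\pi^2+6<200$ and $\int\norm{\chi_\bz\Psi}^2\dd\bz=1$.

\smallskip\noindent\emph{Step 4: stability.} For every $D$ as above there is a unit ball $B'$ with
\[
|D\triangle B'|\leq C\big(\gamma(D)^{1/2}+\gamma(D)\big).
\]
If $1/2\leq\tau\leq2$, this follows from \cite{BDV} and the bound $\gamma(D)\geq c(\tau-1)^2$. Otherwise $\gamma(D)\geq c(1+\tau)$, and any unit ball will do. Choose such a ball for each $i\in I$, and arbitrary unit balls for $i\notin I$. The Cauchy--Schwarz inequality then gives $N\mathcal A_N(\Om)\leq C(\sqrt{NG}+G)$. Since $\mathcal A_N\leq2$, we obtain $G(\bz)\geq\kappa N\mathcal A_N(\Om)^2$. Hence \eqref{eq:G} implies \eqref{eq:goal}.
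\end{proof}

\begin{remark}[The order of the infimum]
Estimate \eqref{eq:lions} and $\int f^3\geq|B|^{-1/2}$ give $e_q\geq\sqrt{6q}$. By \eqref{eq:hartree}, therefore, $e_{N,q}\geq\frac12\sqrt{6q}$ for $q\leq N^{4/3}/4$. Also $e_{N,q}$ is nondecreasing in $q$ and lies between $\pi^2$ and $\pi^2N^{2/3}$. Together with \eqref{eq:kballs}, this shows that
\[
c\min\big\{\sqrt{1+q},\,N^{2/3}\big\}\leq e_{N,q}\leq C\min\big\{\sqrt{1+q},\,N^{2/3}\big\}
\]
for all $N\geq2$ and $q\geq0$. For $q\geq400N^{4/3}$ we have $e_q\geq4e_{N,q}$, so the scale $N^{4/3}$ in \eqref{eq:hartree} cannot be improved.
\end{remark}

\end{document}
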